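\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exe}[teo]{Example}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\af}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ot}{\otimes}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\sH}{\mathcal H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Pics}{\mathbf{PicS}}
\newcommand{\ur}{\mathrm{ur}}
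\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Ram}{\mathrm{Ram}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cls}{cls}

\title[A seven-term sequence without the Galois hypothesis]
{Inertia and a seven-term exact sequence without the Galois hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every unital partial action of a finite group on a commutative ring we give
a seven-term exact sequence containing the Picard group and the relative Brauer
group of the ring of invariants. For a partial Galois extension it is the
sequence of Dokuchaev, Paques, Pinedo and Rocha. For tame actions we give a
version with explicit cochains, and show that tameness is the optimal condition
on inertia for such a version. We also determine when the sequence holds locally
with its original terms.
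\end{abstract}

\maketitle

\section{Introduction}

S.U. Chase, D.K. Harrison and A. Rosenberg \cite{CHR} attached to each Galois
extension of commutative rings a seven-term exact sequence, which contains
Hilbert's Theorem 90 and the Crossed Product Theorem. Building on the Galois
theory of partial actions \cite{DFP} and on partial group cohomology \cite{DK},
M. Dokuchaev, A. Paques, H. Pinedo and I. Rocha \cite{DPP}, \cite{DPPR} extended
it as follows. If $\af$ is a unital partial action of a finite group $G$ on a
commutative ring $R$, and $R\supseteq R^\af$ is a partial Galois extension, then
there is an exact sequence
\begin{equation}\label{old}
\begin{split}
0&\to H^1(G,\af,R)\xrightarrow{\varphi_1}\Pic(R^\af)\xrightarrow{\varphi_2}
\Pics(R)^{\af^*}\cap\Pic(R)\xrightarrow{\varphi_3}H^2(G,\af,R)\\
&\xrightarrow{\varphi_4}B(R/R^\af)\xrightarrow{\varphi_5}H^1(G,\af^*,\Pics(R))
\xrightarrow{\varphi_6}H^3(G,\af,R).
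\end{split}
\end{equation}
Here $\Pics(R)$ is the monoid of classes of finitely generated projective
$R$-modules of rank $\le1$, with its induced partial action $\af^*$, and
$B(R/R^\af)$ is the group of Brauer classes of Azumaya $R^\af$-algebras split by
$R$. In this article we remove the Galois hypothesis, keeping the terms
$\Pic(R^\af)$ and $B(R/R^\af)$.

Seven-term sequences for non-Galois actions are already known. Starting from
T. Kanzaki's generalized crossed products \cite{K}, they were obtained by
Y. Miyashita \cite{Miy}, by L. El Kaoutit and J. G\'omez-Torrecillas \cite{EG},
by Dokuchaev and Rocha \cite{DR} in the partial setting, and recently by
A.E. Antony and Y. Ginosar \cite{AG}. Their second and fifth terms, however, are
formed by equivariant modules and by generalized crossed products. These are
identified with $\Pic(R^\af)$ and $B(R/R^\af)$ under the Galois hypothesis (see
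\cite{DPR} and \cite[Theorem B]{AG}), and in general they are different groups
(see Example~\ref{torus}). The Amitsur cohomology sequence \cite{CR} does have
the desired terms, but it concerns faithfully projective extensions, whereas $R$
need not be flat or finitely generated over $R^\af$.

Our main result, Theorem~\ref{main}, is that for \emph{every} unital partial
action of a finite group on a commutative ring there is an exact sequence
\begin{equation}\label{new}
\begin{split}
0&\to H^1_\ur(G,\af,R)\xrightarrow{\psi_1}\Pic(R^\af)\xrightarrow{\psi_2}
\Pics(R)^{\af^*}\cap\Pic(R)\xrightarrow{\psi_3}H^2_\ur(G,\af,R)\\
&\xrightarrow{\psi_4}B(R/R^\af)\xrightarrow{\psi_5}H^1(G,\af^*,\Pics(R))
\xrightarrow{\psi_6}H^3_\ur(G,\af,R).
\end{split}
\end{equation}
The unramified cohomology groups $H^n_\ur$ are linked to the partial cohomology
groups by a long exact sequence, whose remaining terms are built from the
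cohomology of the inertia groups. In the Galois case there is no inertia, and
\eqref{new} is \eqref{old}, up to the signs of the homomorphisms
(Section~\ref{sgal}).

The groups $H^n_\ur$ are defined by means of \'etale sheaves, and one would like
to have explicit cochains instead. We obtain them when $\af$ is tame, in
particular for all actions on $\mathbb Q$-algebras. A cochain is now a function
of group elements placed on all the edges of a simplex, and its values are units
of the corresponding fixed locus. This gives the exact sequence
(Theorem~\ref{tame})
\begin{equation}\label{edge}
\begin{split}
0&\to\widehat H^1(G,\af,R)\to\Pic(R^\af)\to\Pics(R)^{\af^*}\cap\Pic(R)
\to\widehat H^2(G,\af,R)\\
&\to B(R/R^\af)\to\widehat H^1(G,\af^*,\Pics(R))\to\widehat H^3(G,\af,R),
\end{split}
\end{equation}
whose cochains are exactly those of \eqref{old} in the Galois case. (The hat does
not refer to Tate cohomology.) Tameness cannot be weakened: for each finite group
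and each prime dividing its order, we construct an action with that inertia group
and that characteristic for which no cosimplicial ring lying over the usual one
gives such a sequence (Theorem~\ref{wild}).

Finally, in Section~\ref{sorig} we characterize the actions for which the terms
of \eqref{old} need no change. For instance, a tame action admits \eqref{old}
after every flat base change if and only if $H_1(I,\Z)=H_2(I,\Z)=0$ for all its
inertia groups $I$. If $G$ is solvable, then, tame or not, only the Galois
actions have this property.

Some of the ideas come from the theory of stacks. L. Meier \cite{Me} and
N. Achenjang \cite{Ach} compare the Brauer groups of a tame stack and of its
coarse space by means of the Leray spectral sequence. Our sheaves $\sH^n$ are the
analogues of their higher direct images, and for global actions the sufficiency
of the above condition on $I$ is in substance due to them. The degree one part of
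Lemma~\ref{key} is a form of the known descent criterion for line bundles (see
\cite[Theorem 10.3]{Al}, and \cite{Kr} for the wild case). The edge cochains come
from a coskeleton, as in Verdier's hypercoverings \cite[Exp.~V]{SGA}. For earlier
uses of mapping cones in this subject see \cite{T}.

In what follows $G$ is a finite group, $\af$ is a unital partial action of $G$ on
a commutative ring $R$ with $1\ne0$, and $k=R^\af$. Unadorned $\ot$ means
$\ot_k$, and $\U(S)$ is the group of units of a ring $S$. No noetherian hypothesis
is made. Standard facts on henselian rings and \'etale cohomology are taken from
\cite{Mi} and \cite{SGA}.

\section{Some preliminaries}

Recall that $\af$ consists of ideals $D_g=R1_g$, generated by idempotents, and of
ring isomorphisms $\af_g\colon D_{g^{-1}}\to D_g$, such that $\af_1={\rm id}_R$,
$\af_g(D_{g^{-1}}D_h)=D_gD_{gh}$, and $\af_g\af_h=\af_{gh}$ on
$D_{h^{-1}}D_{(gh)^{-1}}$. Write ${}^gr=\af_g(r1_{g^{-1}})$. Then
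\begin{equation}\label{act}
{}^g1=1_g,\qquad {}^g({}^hr)=1_g\,{}^{gh}r,\qquad
k=\{r\in R\mid {}^gr=1_gr\text{ for all }g\in G\},
\end{equation}
and $r\mapsto{}^gr$ is multiplicative and $k$-linear. Hence, for a flat
$k$-algebra $k'$, we get a unital partial action $\af_{k'}$ on $R\ot k'$, whose
ring of invariants is $k'$.

By a \emph{point} of $R$ we mean a ring homomorphism $y$ from $R$ to a local
ring. An element of a quotient $R/\fa$ is determined by its values at the points
which vanish on $\fa$. For each point, $y(1_g)$ is $0$ or $1$. In the latter case
we say that $yg$ \emph{is defined}, and $yg$ denotes the point $r\mapsto y({}^gr)$.
By \eqref{act}, if $yg$ is defined, then $(yg)h$ is defined exactly when $y(gh)$
is, and the two points coincide.

A \emph{cosimplicial $k$-algebra} $S_\bullet$ is a sequence of commutative
$k$-algebras $S_n$, $n\ge0$, with homomorphisms $d_i\colon S_n\to S_{n+1}$,
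$0\le i\le n+1$, such that $d_jd_i=d_id_{j-1}$ for $i<j$. We do not require
codegeneracies. The alternating product $\de$ of the $d_i$ makes $\U(S_\bullet)$
and $\Pic(S_\bullet)$ into complexes. Our basic example is
\[
R_0=R,\qquad R_n=\prod_{(g_1,\dots,g_n)\in G^n}R1_{g_1}1_{g_1g_2}\cdots1_{g_1\cdots g_n}.
\]
Here $(d_0f)(g_1,\dots,g_{n+1})={}^{g_1}f(g_2,\dots,g_{n+1})$, while $d_i$
multiplies the arguments $g_i,g_{i+1}$ for $1\le i\le n$, and $d_{n+1}$ omits the
last argument, the value being multiplied by the appropriate idempotent. Set
\[
C^n=\U(R_n),\qquad P^n=\Pic(R_n).
\]
The complex $C^\bullet$ is the one which defines $H^n(G,\af,R)$ in \cite{DK}. We
write $Z^n$ for its cocycles. The group of units of the ideal $[Re]\Pics(R)$, for
an idempotent $e$, is $\Pic(Re)$, and $\af_g^*$ is base change along $\af_g$ (see
\cite[Section 3]{DPPR}). Therefore
\[
H^0(P^\bullet)=\Pics(R)^{\af^*}\cap\Pic(R),\qquad
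H^1(P^\bullet)=H^1(G,\af^*,\Pics(R)).
\]

\begin{defi}
Let $\fa_g$ be the ideal of $R$ generated by all $r-{}^gr$, $r\in R$. The
\emph{inertia group} of a prime $\fp$ of $R$ is
$I_\fp=\{g\in G\mid\fa_g\subseteq\fp\}$. We say that $\af$ is \emph{tame} if
$|I_\fp|\cdot1\notin\fp$ for all $\fp$.
\end{defi}

Notice that $1-1_g\in\fa_g$. Thus a point $y$ vanishes on $\fa_g$ if and only if
$yg$ is defined and equals $y$. In particular $I_\fp$ is a group, being the
stabilizer of the map from $R$ to the residue field at $\fp$. The ideals $\fa_g$
commute with base change, so that a prime of $R\ot k'$ has the same inertia group
as its contraction to $R$.

\begin{lema}\label{galois}
The extension $R\supseteq k$ is partial Galois if and only if $\fa_g=R$ for all
$g\ne1$, that is, if and only if all inertia groups are trivial.
\end{lema}

\begin{proof}
Consider the multiplicative maps $\mu_g\colon R\ot R\to R$,
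$a\ot b\mapsto a\,{}^gb$. By definition \cite{DFP}, the extension is partial
Galois if some $\xi\in R\ot R$ satisfies $\mu_1(\xi)=1$ and $\mu_g(\xi)=0$ for
$g\neq1$. In this case $1=\mu_1(\xi)-\mu_g(\xi)\in\fa_g$. Conversely, if
$\sum a_i(b_i-{}^gb_i)=1$, then $\xi_g=\sum a_i\ot b_i-\sum a_i\,{}^gb_i\ot1$
satisfies $\mu_1(\xi_g)=1$ and $\mu_g(\xi_g)=0$. Take $\xi=\prod_{g\ne1}\xi_g$.
\end{proof}

\begin{lema}\label{norm}
The formula $N(r)=\prod_{g\in G}({}^gr+1-1_g)$ defines a multiplicative map
$N\colon R\to k$. There are orthogonal idempotents $e_1,\dots,e_{|G|}\in k$ with
sum $1$, such that $N(r)=\sum_je_jr^j$ for $r\in k$. Moreover, $R$ is integral
over $k$.
\end{lema}

\begin{proof}
The value $y(N(r))$ is the product of the $(yg)(r)$ over those $g$ for which $yg$
is defined. It is multiplicative in $r$, and it does not change when $y$ is
replaced by $yh$. So ${}^hN(r)=1_hN(r)$. Applying this to the polynomial ring
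$R[T]=R\ot k[T]$, we get
\[
N(T)=\prod_g(1_gT+1-1_g)=\sum_{j\ge1}e_jT^j\in k[T],
\]
and the $e_j$ have the required properties. Finally,
$\sum_je_jT^{|G|-j}N(T-r)\in k[T]$ is monic and vanishes at $r$.
\end{proof}

We proceed with the local structure of $\af$. Related reductions of partial
cohomology, to stabilizers and to groupoids, appear in \cite{DKS} and \cite{J}.

\begin{lema}\label{local}
Suppose that $k$ is a strictly henselian local ring. Then $R$ is a finite product
of strictly henselian local rings, and each factor is mapped onto any other by
some $\af_g$. Let $A$ be a factor, $\kappa$ its residue field and $I$ the inertia
group of the corresponding maximal ideal. Then $I$ acts on $A$, and:
\begin{itemize}
\item[(i)] restriction gives $H^n(G,\af,R)\cong H^n(I,\U(A))$ for all $n$;
\item[(ii)] if $\af$ is tame, reduction gives
$H^n(I,\U(A))\cong H^n(I,\kappa^\times)$ for $n\ge1$, the action on
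$\kappa^\times$ being trivial.
\end{itemize}
\end{lema}

\begin{proof}
Let $\fm$ be a maximal ideal of $R$ and $x\colon R\to R/\fm$. The points $xg$ are
surjective, so their kernels are maximal ideals. If a maximal ideal $\fm'$ were
not among them, we could choose $r\in\fm'$ outside all of them. Then
$N(r)\in\fm'\cap k$ and $x(N(r))\ne0$. This is impossible, because
$\fm'\cap k=\fm\cap k$ by integrality. Thus $R$ is semilocal and its maximal
ideals form one orbit.

The ring $R$ is the directed union of its finite $k$-subalgebras, each of which is
a product of henselian local rings. The number of factors stabilizes, so
$R=A_1\times\dots\times A_s$ with $A_i$ henselian local. The residue field of
$A_i$ is algebraic over that of $k$. Hence it is purely inseparable over it, and
separably closed. Consequently, if $\af_g$ maps $A$ onto itself, then it acts
trivially on $\kappa$. So $I$ is precisely the set of such $g$.

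Consider the groupoid with objects $1,\dots,s$, whose arrows $j\to i$ are the $g$
with $A_j\subseteq D_{g^{-1}}$ and $\af_g(A_j)=A_i$. Then $C^\bullet$ is its
standard cochain complex with coefficients in $i\mapsto\U(A_i)$. The groupoid is
connected, hence equivalent to its vertex group $I$, which gives (i). In the tame
case Hensel's lemma shows that the kernel of $\U(A)\to\kappa^\times$ is uniquely
$|I|$-divisible. It has therefore no cohomology in positive degrees, and (ii)
follows.
\end{proof}

For general $k$, we call $(I,A)$ a \emph{local pair} of $\af$ if it arises as in
Lemma~\ref{local} from $R\ot k^\sh$, where $k^\sh$ is a strict henselization of
$k$ at a prime. The groups $I$ which occur are exactly the inertia groups of $\af$.

All sheaves below are sheaves on the small \'etale site of $X=\Spec k$, and
$\Gamma$ denotes global sections. For a commutative $k$-algebra $S$ let $\U_S$ be
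the sheaf $k'\mapsto\U(S\ot k')$. Its stalks are the groups $\U(S\ot k^\sh)$, and
$\U_k=\Gm$. We shall use Gabber's theorem \cite{Ga}: the Brauer group of any
commutative ring $S$ is naturally isomorphic to the torsion subgroup of
$H^2(\Spec S,\Gm)$.

\begin{lema}\label{coh}
The following assertions hold.
\begin{itemize}
\item[(i)] If $S$ is a finite product of quotients of $R$, then
$H^1(X,\U_S)\cong\Pic(S)$, naturally in $S$.
\item[(ii)] The kernel of $H^2(X,\Gm)\to H^2(X,\U_R)$ is $B(R/k)$.
\end{itemize}
\end{lema}

\begin{proof}
We have $\U_S=\pi_*\Gm$ for $\pi\colon\Spec S\to X$. The stalks of $R^1\pi_*\Gm$
are the groups $\Pic(S\ot k^\sh)$, which vanish because $S\ot k^\sh$ is semilocal
by Lemma~\ref{local}. The Leray spectral sequence gives (i), and shows that
$H^2(X,\U_R)\to H^2(\Spec R,\Gm)$ is injective. So the group in (ii) is the kernel
of $H^2(X,\Gm)\to H^2(\Spec R,\Gm)$, and by Gabber's theorem it remains to see
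that it is torsion. The norm defines a morphism $\U_R\to\Gm$, whose restriction to
$\Gm$ is the $j$-th power over $\Spec(ke_j)$. Hence the kernel is annihilated by
$|G|!$.
\end{proof}

\section{The exact sequence for an arbitrary partial action}\label{sgen}

Put $\C^n=\U_{R_n}$. Then $\C^\bullet$ is a complex of sheaves with
$\Gamma\C^n=C^n$ and $H^1(X,\C^n)=P^n$. Since invariants commute with flat base
change, the kernel of $\de\colon\C^0\to\C^1$ is $\Gm$. Let $\B$ be its image and
$\Q$ its cokernel, so that there are exact sequences of sheaves
\begin{equation}\label{short}
0\to\Gm\to\C^0\to\B\to0,\qquad 0\to\B\to\C^1\to\Q\to0.
\end{equation}
Consider the complex $\mathcal T=(\Q\to\C^2\to\C^3\to\cdots)$, with $\Q$ in degree
$1$. It is a quotient of $\C^\bullet$, with the same cohomology sheaves $\sH^n$
for $n\ge1$. By Lemma~\ref{local}, the stalks of $\sH^n$ are the groups
$H^n(I,\U(A))$ of the local pairs. In particular, $\sH^n$ is supported on the
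primes of $k$ over which there is non-trivial inertia.

\begin{defi}
Set $\Ram^n(\af)=\mathbb H^n(X,\mathcal T)$. The \emph{unramified partial
cohomology groups} $H^n_\ur(G,\af,R)$ are the cohomology groups of the complex
\[
F={\rm Cone}\big(C^\bullet\to R\Gamma(X,\mathcal T)\big)[-1].
\]
\end{defi}

By construction there is a long exact sequence
\begin{equation}\label{comp}
\begin{split}
0&\to H^1_\ur(G,\af,R)\to H^1(G,\af,R)\to\Ram^1(\af)\to H^2_\ur(G,\af,R)
\to H^2(G,\af,R)\\
&\to\Ram^2(\af)\to H^3_\ur(G,\af,R)\to H^3(G,\af,R)\to\cdots,
\end{split}
\end{equation}
and the hypercohomology spectral sequence of $\mathcal T$ gives
\begin{equation}\label{ram}
\Ram^1(\af)=\Gamma\sH^1,\qquad 0\to H^1(X,\sH^1)\to\Ram^2(\af)\to\Gamma\sH^2 .
\end{equation}
We abbreviate $H^n_\ur(G,\af,R)$ to $H^n_\ur$.

\begin{lema}\label{low}
There are natural isomorphisms
\[
H^1_\ur\cong\coker(C^0\to\Gamma\B),\quad
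H^2_\ur\cong\coker(C^1\to\Gamma\Q),\quad
H^3_\ur\cong\ker\big(H^1(X,\Q)\xrightarrow{\de}P^2\big).
\]
\end{lema}

\begin{proof}
The terms of degree $\ge2$ form subcomplexes $C^{\ge2}\subseteq C^\bullet$ and
$\C^{\ge2}\subseteq\mathcal T$, with quotients $(C^0\to C^1)$ and $\Q[-1]$. This
gives an exact triangle $F'\to F\to F''$, where
\[
F'={\rm Cone}\big(C^{\ge2}\to R\Gamma(X,\C^{\ge2})\big)[-1],\quad
F''={\rm Cone}\big((C^0\to C^1)\to R\Gamma(X,\Q)[-1]\big)[-1].
\]
The cohomology of $F'[1]$ is the abutment of a spectral sequence with
$E_1^{ij}=H^j(X,\C^i)$ for $i\ge2$, $j\ge1$, and $E_1^{ij}=0$ otherwise. Hence
$H^n(F')=0$ for $n\le3$, and $H^4(F')=\ker(P^2\to P^3)$. The long exact sequence
of the cone $F''$ gives
\[
H^1(F'')=\ker(C^1/\de C^0\to\Gamma\Q),\quad
H^2(F'')=\coker(C^1\to\Gamma\Q),\quad H^3(F'')=H^1(X,\Q).
\]
The first of these groups is $\Gamma\B/\de C^0$. The connecting map
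$H^3(F'')\to H^4(F')$ is induced, up to sign, by $\de\colon\Q\to\C^2$. The lemma
follows.
\end{proof}

The next fact will be used twice.

\begin{prop}\label{seven}
Let $d\colon\Q\to\mathcal D$ be a morphism of abelian sheaves. Denote by $K_d$ the
kernel of $H^1(X,\Q)\to H^1(X,\mathcal D)$ and by $Z_d$ its preimage in $P^1$.
Then there is an exact sequence
\[
0\to H^1_\ur\to\Pic(k)\to H^0(P^\bullet)\to H^2_\ur\to B(R/k)\to Z_d/\de P^0\to K_d.
\]
\end{prop}

\begin{proof}
Put $M=H^1(X,\B)$. By Lemmas~\ref{coh} and~\ref{low}, the cohomology sequences of
\eqref{short} yield exact sequences
\begin{gather}
0\to H^1_\ur\to\Pic(k)\to P^0\xrightarrow{a}M\xrightarrow{\partial}B(R/k)\to0,
\label{first}\\
0\to H^2_\ur\xrightarrow{i}M\xrightarrow{b}P^1\xrightarrow{q}H^1(X,\Q),
\label{second}
\end{gather}
in which $ba=\de$. Since ${\rm im}\,b=\ker q\subseteq Z_d$, we may regard $b$ as a
map into $Z_d$. The composite $P^0\to M\to Z_d$ has the exact kernel-cokernel
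sequence
\[
0\to\ker a\to\ker ba\to\ker b\to\coker a\to\coker ba\to\coker b\to0.
\]
By \eqref{first}, $\ker a\cong\Pic(k)/H^1_\ur$ and $\coker a\cong B(R/k)$. By
\eqref{second}, $\ker b\cong H^2_\ur$, and $q$ embeds $\coker b$ into $K_d$.
Finally, $\ker ba=H^0(P^\bullet)$ and $\coker ba=Z_d/\de P^0$.
\end{proof}

\begin{teo}\label{main}
For every unital partial action $\af$ of a finite group $G$ on a commutative ring
$R$ there is an exact sequence \eqref{new}.
\end{teo}

\begin{proof}
Apply Proposition~\ref{seven} to $d=\de\colon\Q\to\C^2$. Then
$Z_d=\ker(P^1\to P^2)$, and $K_d\cong H^3_\ur$ by Lemma~\ref{low}.
\end{proof}

Explicitly, $\psi_1$ is the connecting map in \eqref{first}, $\psi_2$ is extension
of scalars, and
\begin{equation}\label{maps}
\psi_3=i^{-1}a,\qquad\psi_4=\partial i,\qquad\psi_5(\partial T)=\cls(bT),\qquad
\psi_6(\cls(f))=q(f).
\end{equation}

\section{The homomorphisms in the Galois case}\label{sgal}

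Suppose in this section that $R\supseteq k$ is a partial Galois extension. By
Lemmas~\ref{galois} and~\ref{local} the complex $\C^\bullet$ is exact in positive
degrees, and so $H^n_\ur\cong H^n(G,\af,R)$. In terms of Lemma~\ref{low}, we have
$\Gamma\B=Z^1$ and $\Gamma\Q=Z^2$. For $\omega\in Z^n$ write $T_\omega$ for the
sheaf of solutions $c\in\C^{n-1}$ of $\de c=\omega$. For $n=1,2,3$ it is a torsor
under $\Gm$, $\B$, $\Q$, respectively. It represents $\psi_1(\cls(\omega))$,
$i(\cls(\omega))$, and the element of $H^3_\ur\subseteq H^1(X,\Q)$ which we
identify with $\cls(\omega)$, respectively.

As usual, an invertible module corresponds to the torsor of its generators, and
the Brauer group is mapped to $H^2(X,\Gm)$ by the connecting map of
${\rm GL}\to{\rm PGL}$. The definitions of the $\varphi_j$ are those of
\cite[Sections 3--6]{DPPR}.

\begin{prop}
We have $\psi_j(x)=\varphi_j(x)$ for $j=2,4,5$, and $\psi_j(x)=\varphi_j(x)^{-1}$
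for $j=1,3,6$. In particular, Theorem~\ref{main} contains the exactness of
\eqref{old}.
\end{prop}

\begin{proof}
We use \eqref{maps}. The case $j=2$ is clear. The map $\varphi_1$ sends $\cls(f)$
to the module $\{r\in R\mid f(g)\,{}^gr=1_gr\text{ for all }g\}$. Its local
generators are the $u^{-1}$ with $u\in T_f$, which settles $j=1$.

For $[E]\in H^0(P^\bullet)$ choose $\af_g$-semilinear bijections
$\theta_g\colon1_{g^{-1}}E\to1_gE$. Then $\varphi_3([E])=\cls(\omega)$, where
$\theta_{gh}=\omega(g,h)\theta_g\theta_h$ on $1_{h^{-1}}1_{(gh)^{-1}}E$. A local
generator $e$ of $E$ determines $c_e\in\C^1$ by $\theta_g(1_{g^{-1}}e)=c_e(g)e$.
One has $c_{ue}=c_e\,\de u$ and $\de c_e=\omega^{-1}$. Thus
$a([E])=T_{\omega^{-1}}$, which settles $j=3$.

The partial skew group ring $\Lambda=\bigoplus_gD_g\de_g$ is isomorphic to
${\rm End}_k(R)$, and $R$ is faithfully projective over $k$
\cite[Theorem 4.1]{DFP}. The sheaf $\B=\C^0/\Gm$ acts on $\Lambda$ by conjugation,
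and $u(r\de_g)u^{-1}=r\,(\de u)(g)^{-1}\de_g$. The twist $\Lambda_T$ of $\Lambda$
by a $\B$-torsor $T$ is an Azumaya algebra containing $R$ as a maximal commutative
subalgebra. The inclusion $\C^0\subseteq{\rm GL}_k(R)$ is the identity on $\Gm$,
so $[\Lambda_T]=\partial T$. Let $\omega\in Z^2$ be normalized. Each
$c\in T_\omega$ gives a local isomorphism $r\de_g\mapsto rc(g)^{-1}\de_g$ from
$\Lambda$ to the crossed product $R\star_{\af,\omega}G$, compatibly with the
action of $\B$. Hence
$\partial T_\omega=[R\star_{\af,\omega}G]=\varphi_4(\cls(\omega))$.

By \cite[Remark 5.4]{DPPR}, $\varphi_5([\Lambda_T])$ is represented by the family
of right $R$-modules
\[
\{x\in1_{g^{-1}}\Lambda_T\mid({}^{g^{-1}}r)\,x=xr\text{ for all }r\in R\},\qquad g\in G.
\]
For $\Lambda$ itself this module is $D_{g^{-1}}\de_{g^{-1}}$ (see the proof of
\cite[Proposition 7.3]{DPPR}). It is a free right $D_g$-module of rank one, on
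which conjugation by $u$ is right multiplication by $(\de u)(g)$. So for
$\Lambda_T$ the family is $bT$, which settles $j=5$.

Finally, let $f=([L_g])_g\in P^1$ be a cocycle, and make $L_g$ an $R$-bimodule by
$xr=({}^gr)x$. To define $\varphi_6$ one chooses bimodule isomorphisms
$L_g\ot_RL_h\to1_gL_{gh}$, written as products. Then
$\varphi_6(\cls(f))=\cls(\omega)$, where $(xy)z=\omega(g,h,l)\,x(yz)$ for
$x\in L_g$, $y\in L_h$, $z\in L_l$. Local generators $e=(e_g)$ determine
$c_e\in\C^2$ by $e_ge_h=c_e(g,h)e_{gh}$. Again $c_{ue}=c_e\,\de u$ for
$u\in\C^1$, and $\de c_e=\omega^{-1}$. Thus $q(f)=T_{\omega^{-1}}$.
\end{proof}

\section{Edge cochains and the exact sequence for tame actions}\label{stame}

A \emph{labelling} of degree $n$ is an arbitrary family
$\gamma=(g_{ij})_{0\le i<j\le n}$ of elements of $G$. We call it
\emph{multiplicative} if $g_{il}=g_{ij}g_{jl}$ for all $i<j<l$. Put
\[
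\fa_\gamma=\sum_{0<j\le n}R(1-1_{g_{0j}})
+\sum_{0<i<j\le n}\fa_{g_{0i}g_{ij}g_{0j}^{-1}},
\qquad\widehat R_n=\prod_\gamma R/\fa_\gamma .
\]
A point $y$ vanishes on $\fa_\gamma$ if and only if there are points
$y_0=y,y_1,\dots,y_n$ such that $y_ig_{ij}$ is defined and equals $y_j$ for all
$i<j$. We then say that $y$ is \emph{compatible} with $\gamma$, and we write
$w(y;\gamma)$ for the value at $y$ of the $\gamma$-component of $w\in\widehat R_n$.

Let $\partial_i\gamma$ be obtained from $\gamma$ by omitting the vertex $i$. Define
\[
(d_0w)(\gamma)={}^{g_{01}}w(\partial_0\gamma)\bmod\fa_\gamma,\qquad
(d_iw)(\gamma)=w(\partial_i\gamma)\bmod\fa_\gamma\quad(i>0).
\]
Evaluating at compatible points, one sees that these are well defined homomorphisms
which make $\widehat R_\bullet$ a cosimplicial $k$-algebra. The construction
commutes with flat base change.

We have $\widehat R_0=R_0$ and $\widehat R_1=R_1$. Restriction to the
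multiplicative labellings is a surjective morphism $\widehat R_\bullet\to R_\bullet$.
It is an isomorphism in the Galois case, since then $\fa_\gamma=R$ for all other
labellings by Lemma~\ref{galois}. A labelling of degree $2$ will be written as
$(g_{01},g_{12},g_{02})$. Thus the coboundary of $u\in C^1$ is
\[
(\de u)(g,h,l)={}^gu(h)\,u(l)^{-1}u(g)\bmod\fa_{(g,h,l)}.
\]

\begin{defi}
The elements of $\U(\widehat R_n)$ are called \emph{edge $n$-cochains}. We set
\[
\widehat H^n(G,\af,R)=H^n(\U(\widehat R_\bullet)),\qquad
\widehat H^1(G,\af^*,\Pics(R))=H^1(\Pic(\widehat R_\bullet)).
\]
\end{defi}

\begin{lema}
The group $\widehat H^1(G,\af^*,\Pics(R))$ is the subgroup of
$H^1(G,\af^*,\Pics(R))$ given by the cocycles $f$ such that $f(t)$ becomes trivial
in $\Pic(R/\fa_t)$ for each $t\in G$.
\end{lema}

\begin{proof}
The two complexes agree in degrees $0$ and $1$, so we have to compare their
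$1$-cocycles. The multiplicative labellings give the usual cocycle condition,
which implies that $f(1)$ is trivial. For $\gamma=(1,1,t)$ we have
$\fa_\gamma=\fa_t$, as the same points vanish on both ideals, and we get the
stated condition. Conversely, let $\gamma=(g,h,l)$ and $t=l(gh)^{-1}$. Then
$\fa_t\subseteq\fa_\gamma$, and in $\Pic(R/\fa_\gamma)$ the usual cocycle condition
gives $f(g)\,{}^gf(h)=f(gh)$ and $f(l)=f(t)\,{}^tf(gh)=f(t)f(gh)$. Hence
$(\de f)(\gamma)$ is the image of $f(t)^{-1}$, which is trivial.
\end{proof}

The main point is the following local fact.

\begin{lema}\label{key}
If $k$ is strictly henselian and $\af$ is tame, then
$\widehat H^1(G,\af,R)=\widehat H^2(G,\af,R)=0$.
\end{lema}

\begin{proof}
Take $A$, $\kappa$, $I$ as in Lemma~\ref{local}, and let $x\colon R\to\kappa$ be
the residue map. By that lemma, evaluation at $x$ gives isomorphisms
\begin{equation}\label{res}
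H^1(G,\af,R)\cong\Hom(I,\kappa^\times),\qquad
H^2(G,\af,R)\cong H^2(I,\kappa^\times).
\end{equation}
The point $x$ is compatible with every labelling with values in $I$. So evaluation
at $x$ maps $\U(\widehat R_\bullet)$ to the complex $E^\bullet$ of all
$\kappa^\times$-valued functions on such labellings. This complex is exact in
positive degrees: a contracting homotopy is obtained by adding a new initial
vertex, with all new labels equal to $1$.

Since $E^0\to E^1$ is trivial, an edge $1$-cocycle $f$ satisfies $f(x;t)=1$ for
all $t\in I$. It belongs to $Z^1$, and so it is a coboundary by \eqref{res}.

Now let $w$ be an edge $2$-cocycle. Its image in $E^2$ is $\de u_0$ for some
$u_0\colon I\to\kappa^\times$. By \eqref{res}, the restriction of $w$ to the
multiplicative labellings is then the coboundary of some $u\in C^1$. The function
$t\mapsto u_0(t)u(x;t)^{-1}$ is a homomorphism $I\to\kappa^\times$, so it lifts to
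an element of $Z^1$, again by \eqref{res}. Multiplying $u$ by this element, we may
assume that $u(x;t)=u_0(t)$ for $t\in I$. After dividing $w$ by the edge coboundary
of $u$, we have
\begin{equation}\label{normal}
w(y;a,b,ab)=1\ \text{ whenever it is defined},\qquad
w(x;a,b,l)=1\ \text{ for }a,b,l\in I.
\end{equation}
We shall prove that \eqref{normal} forces $w=1$.

For a point $y$ compatible with the labelling $g_{01}=a$, $g_{12}=b$, $g_{23}=c$,
$g_{02}=m$, $g_{13}=n$, $g_{03}=s$, the cocycle identity reads
\[
w(ya;b,c,n)\,w(y;a,n,s)=w(y;m,c,s)\,w(y;a,b,m).
\]
Put $v(y;b,s)=w(y;1,b,s)$ whenever $yb=ys$, so that $v(y;b,b)=1$. Taking $a=1$,
$m=b$, $n=bc$ and using \eqref{normal}, we obtain $w(y;b,c,s)=v(y;bc,s)$. The
identity becomes
\[
v(ya;bc,n)\,v(y;an,s)=v(y;mc,s)\,v(y;ab,m).
\]
Three special cases, each valid whenever its terms are defined, are
\begin{align*}
v(y;b,s)&=v(y;m,s)\,v(y;b,m)&&(a=c=1,\ n=b),\\
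v(y;bc,mc)&=v(y;b,m)&&(a=1,\ n=bc,\ s=mc),\\
v(ya;b,n)&=v(y;ab,an)&&(c=1,\ m=ab,\ s=an).
\end{align*}
For $t$ in the stabilizer $G_y$ of $y$ put $\chi_y(t)=v(y;1,t)$. The second formula
gives $v(y;b,m)=\chi_y(mb^{-1})$, so that $\chi_y$ determines all values of $w$ at
$y$. The first and the third formulas then give
\[
\chi_y(tt')=v(y;t',tt')\,v(y;1,t')=\chi_y(t)\chi_y(t'),\qquad
\chi_{ya}(a^{-1}ta)=v(y;a,ta)=\chi_y(t).
\]

The ring $\widehat R_2$ is a finite product of local quotients of $R$. So it is
enough to show that $\chi_y=1$ for each surjective point $y\colon R\to B$. Let
$\bar y$ be the composite of $y$ with the residue map of $B$. By Lemma~\ref{local}
there are $a\in G$ and an isomorphism of fields $\sigma$ with
$\bar ya=\sigma\circ x$. For $t\in G_y\subseteq G_{\bar y}$, the residue of
$\chi_y(t)$ is
\[
\chi_{\bar y}(t)=\sigma\big(\chi_x(a^{-1}ta)\big)=1,
\]
by \eqref{normal}. On the other hand, $\chi_y(t)$ is a root of unity of order
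dividing $|G_{\bar y}|$, and this number is invertible in $B$ by tameness. Hence
$\chi_y(t)=1$.
\end{proof}

\begin{teo}\label{tame}
If $\af$ is tame, then there is an exact sequence \eqref{edge}. Moreover,
$\widehat H^n(G,\af,R)\cong H^n_\ur(G,\af,R)$ for $n=1,2$.
\end{teo}

\begin{proof}
Put $\widehat\C^n=\U_{\widehat R_n}$. Tameness is preserved by base change, so
Lemma~\ref{key}, applied to the stalks, shows that
\[
0\to\Gm\to\C^0\to\C^1\to\widehat\C^2\to\widehat\C^3
\]
is exact. Thus $\B=\ker(\C^1\to\widehat\C^2)$, and the induced map
$d\colon\Q\to\widehat\C^2$ identifies $\Q$ with
$\ker(\widehat\C^2\to\widehat\C^3)$. The second assertion now follows from
Lemma~\ref{low}.

Apply Proposition~\ref{seven} to $d$. By Lemma~\ref{coh},
$Z_d=\ker(P^1\to\Pic(\widehat R_2))$, so the sixth term is
$\widehat H^1(G,\af^*,\Pics(R))$. Let $\mathcal W\subseteq\widehat\C^3$ be the
image of $\widehat\C^2$. The cohomology sequence of
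$0\to\Q\to\widehat\C^2\to\mathcal W\to0$ gives
$K_d\cong\Gamma\mathcal W/\de\,\U(\widehat R_2)$. The sections of $\mathcal W$ are
cocycles, and therefore $K_d$ embeds into $\widehat H^3(G,\af,R)$.
\end{proof}

\section{Wild inertia and the failure of exactness at the first term}

One may ask whether Theorem~\ref{tame} holds for all actions, perhaps with another
cosimplicial algebra in place of $\widehat R_\bullet$. The answer is negative for
every wild inertia group. The next result applies in particular to $R_\bullet$, to
$\widehat R_\bullet$ and to the Amitsur algebra $R^{\ot(\bullet+1)}$. For a
non-exact Amitsur complex in another setting see \cite{Ra}.

\begin{teo}\label{wild}
Let $G$ be a finite group and $p$ a prime dividing $|G|$. There is a finite local
$\F_p$-algebra $R$ with a global action of $G$, whose inertia group is $G$, with
the following property. If $S_\bullet$ is a cosimplicial $k$-algebra with $S_0=R$,
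which has a morphism to $R_\bullet$ equal to the identity in degree $0$, then
\[
H^1(\U(S_\bullet))\ne0=\Pic(k).
\]
\end{teo}

\begin{proof}
Let $\Omega$ be the commutative graded $\F_p$-algebra with generators $a,q,u$ and
$x_g,z_g,s_g,v_g$ $(g\in G)$, all of degree $1$, subject to the relations
\begin{equation}\label{rel}
as_g=as_h,\qquad ax_g+qz_g=ax_h+qz_h,\qquad ux_g=ux_h,\qquad qs_g=uv_g,
\end{equation}
for all $g,h\in G$. Let $G$ fix $a,q,u$ and act on the indices by left
multiplication. Put $R=(\Omega/\Omega_{>p+2})[\varepsilon]$, where
$\varepsilon^2=0$ and $\varepsilon$ is fixed by $G$. This is a finite local ring
with residue field $\F_p$, so its inertia group is $G$. The ring $k$ is finite, so
$\Pic(k)=0$.

Write $x,z,s,v$ for $x_1,z_1,s_1,v_1$, and $f=as$. The elements
$a,q,u,f,ax+qz,ux$ and $\varepsilon$ lie in $k$. We claim that
\[
\xi=1+\varepsilon f\,(x^{p-1}\ot x-x^p\ot1)\in\U(R\ot R)
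\]
is an Amitsur cocycle. For $r\in R$ let $r_{(0)},r_{(1)},r_{(2)}$ be its three
images in $R\ot R\ot R$. Then
\[
\de\xi=1+\varepsilon f\,\big(x_{(1)}^{p-1}-x_{(0)}^{p-1}\big)\big(x_{(2)}-x_{(1)}\big).
\]
Now
\[
f\,(x_{(1)}-x_{(0)})=s_{(0)}a\,(x_{(1)}-x_{(0)})=-s_{(0)}q\,(z_{(1)}-z_{(0)})
=-v_{(0)}u\,(z_{(1)}-z_{(0)}),
\]
and $u\,(x_{(2)}-x_{(1)})=0$. Hence $\de\xi=1$, as claimed.

The $n+1$ composites of cofaces $S_0\to S_n$ define a morphism
$R^{\ot(\bullet+1)}\to S_\bullet$. Its composite with $S_\bullet\to R_\bullet$ sends
$r\ot r'$ to $(r\,{}^gr')_g$. So it suffices to prove that the cocycle
\begin{equation}\label{coc}
g\mapsto1+\varepsilon fx_1^{p-1}(x_g-x_1)
\end{equation}
has non-trivial class in $H^1(G,\U(R))$.

Let $\Pi=\F_p[x_g:g\in G]$ be the polynomial ring, and $\fd$ its ideal generated by
all $x_g-x_h$. The polynomial ring in all our generators is free over $\Pi$ on the
monomials in the remaining variables. Define a $\Pi$-linear map $\lambda$ from it
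to $\Pi/\fd^2$ by
\[
\lambda(as_g)=1,\qquad\lambda(qs_gz_h)=\lambda(uv_gz_h)=x_g-x_h,
\]
and $\lambda=0$ on all other such monomials. It is $G$-equivariant and lowers
degrees by $2$. We check that $\lambda$ respects the product of each relation in
\eqref{rel} with such a monomial $m$.
\begin{itemize}
\item For the first relation only $m=1$ contributes, and both sides give $1$.
\item For the second only $m=s_l$ contributes, and both sides give $x_l$.
\item For the third, $\lambda(mu)\in\fd/\fd^2$, so that $(x_g-x_h)\lambda(mu)=0$.
\item For the fourth only $m=z_l$ contributes, and both sides give $x_g-x_l$.
\end{itemize}
Thus $\lambda$ is defined on $\Omega$. Send a unit $r+\varepsilon r'$ of $R$, where
$r,r'\in\Omega/\Omega_{>p+2}$, to the component of degree $p+2$ of $r'/r$, and then
apply $\lambda$. This is a homomorphism of $G$-modules $\U(R)\to(\Pi/\fd^2)_p$,
which takes \eqref{coc} to $g\mapsto x_1^{p-1}(x_g-x_1)$.

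The space $(\Pi/\fd^2)_p$ has the basis $x_1^p$ and $x_1^{p-1}(x_g-x_1)$, $g\ne1$.
The first vector is invariant, because $(x_g-x_1)^p\in\fd^2$. The others span a
complementary submodule, isomorphic to the augmentation ideal $\Delta$ of $\F_pG$
by $x_1^{p-1}(x_g-x_1)\mapsto g-1$. If \eqref{coc} were a coboundary, there would
be $\eta\in\Delta$ with $g-1=g\eta-\eta$ for all $g$. Then $1-\eta$ would be an
invariant element of $\F_pG$ with augmentation $1$. But the invariant elements are
the multiples of $\sum_gg$, whose augmentation is $|G|=0$.
\end{proof}

\section{Exactness with the original terms and some consequences}\label{sorig}

Say that $\af$ \emph{admits the sequence} \eqref{old} if its seven groups can be
joined, by some homomorphisms, into an exact sequence. A finite group $I$ is
\emph{superperfect} if $H_1(I,\Z)=H_2(I,\Z)=0$.

\begin{teo}\label{crit}
The following statements are equivalent.
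\begin{itemize}
\item[(i)] $H^1(I,\U(A))=H^2(I,\U(A))=0$ for all local pairs $(I,A)$ of $\af$.
\item[(ii)] $\af_{k'}$ admits the sequence \eqref{old} for every filtered colimit
$k'$ of \'etale $k$-algebras.
\end{itemize}
In this case the homomorphisms can be taken to be those induced by \eqref{new} and
\eqref{comp}.
\end{teo}

\begin{proof}
Assume (i). Then $\sH^1=\sH^2=0$, so $\Ram^1(\af)=\Ram^2(\af)=0$ by \eqref{ram}.
By \eqref{comp}, the map $H^n_\ur\to H^n(G,\af,R)$ is bijective for $n=1,2$ and
injective for $n=3$. Hence Theorem~\ref{main} gives \eqref{old}. The same applies
to $\af_{k'}$, since each strict henselization of $k'$ is one of $k$.

Assume (ii) and take $k'=k^\sh$. The Picard and Brauer groups of $k'$ vanish, and
so does the Picard group of the semilocal ring $R\ot k'$. Exactness forces
$H^n(G,\af_{k'},R\ot k')=0$ for $n=1,2$, which is (i) by Lemma~\ref{local}.
\end{proof}

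\begin{teo}\label{super}
If $\af_{k'}$ admits the sequence \eqref{old} for every flat $k$-algebra $k'$, then
all inertia groups of $\af$ are superperfect. The converse holds if $\af$ is tame.
\end{teo}

\begin{proof}
Let $(I,A)$ be a local pair over $k^\sh$, with residue field $\kappa$. Let
$n\in\{1,2\}$ and let $\ell$ be a prime. We show that the finite group $H_n(I,\Z)$
has no $\ell$-torsion.

Suppose that $\ell\ne{\rm char}\,\kappa$. The roots of unity of $\ell$-power order
in $A$ form a trivial $I$-module $\mu\cong\mathbb Q_\ell/\Z_\ell$, and $\U(A)/\mu$
is uniquely $\ell$-divisible. The map $H^{n-1}(I,\U(A)/\mu)\to H^n(I,\mu)$ is zero,
since its source is $\ell$-divisible and its target is annihilated by a power of
$\ell$. So $H^n(I,\mu)=\Hom(H_n(I,\Z),\mathbb Q_\ell/\Z_\ell)$ embeds into
$H^n(I,\U(A))$, which vanishes by Theorem~\ref{crit}.

Suppose that $\ell={\rm char}\,\kappa$. The ring $k'=k^\sh[T]/(T^\ell-1)$ is flat
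over $k$ and strictly henselian, and $(I,A')$ with $A'=A[T]/(T^\ell-1)$ is a local
pair of $\af_{k'}$. By Theorem~\ref{crit}, applied to $\af_{k'}$, we have
$H^n(I,\U(A'))=0$. Consider the homomorphisms of $I$-modules
\[
\U(A')\to\U\big(\kappa[T]/(T-1)^2\big)\to\kappa\to\F_\ell,
\]
where the second is $c+c'(T-1)\mapsto c'/c$ and the third is an $\F_\ell$-linear map
sending $1$ to $1$. Their composite sends $T$ to $1$, so
$\langle T\rangle\cong\Z/\ell$ is a direct summand of $\U(A')$. Therefore
$H^n(I,\Z/\ell)=0$, and its quotient $\Hom(H_n(I,\Z),\Z/\ell)$ vanishes too.

For the converse, $\af_{k'}$ is again tame with superperfect inertia groups. For
its local pairs and $n=1,2$ we have $H^n(I,\U(A))\cong H^n(I,\kappa^\times)=0$, by
Lemma~\ref{local} and the universal coefficient theorem. Now apply
Theorem~\ref{crit}.
\end{proof}

\begin{cor}
For a finite group $G$ the following statements are equivalent.
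\begin{itemize}
\item[(i)] Every unital partial action of $G$ on a commutative ring which admits
\eqref{old} after all flat base changes gives a partial Galois extension.
\item[(ii)] $G$ has no non-trivial superperfect subgroup.
\end{itemize}
In particular, {\rm(i)} holds for all solvable groups.
\end{cor}

\begin{proof}
Theorem~\ref{super} and Lemma~\ref{galois} show that (ii) implies (i). If
$1\ne H\le G$ is superperfect, then the action of $G$ on $\mathbb C^{G/H}$ is tame
and its inertia groups are the conjugates of $H$. By the same two results it
violates (i).
\end{proof}

\begin{remark}
The binary icosahedral group is superperfect and acts freely on
$\mathbb C^2\setminus\{0\}$. So its action on $\mathbb C[x,y]$ is a faithful
non-Galois action on a domain which admits \eqref{old} after every flat base
change.

If $G$ is superperfect and $p$ divides $|G|$, both behaviours occur in
characteristic $p$. The trivial action on $\F_p$ satisfies condition (i) of
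Theorem~\ref{crit} after every base change, whereas the action of
Theorem~\ref{wild} does not admit \eqref{old}. Thus, in the case left aside by
Theorem~\ref{super}, there is no criterion in terms of inertia groups and
characteristics alone.
\end{remark}

We end with the two classical consequences of the sequence, now valid without the
Galois hypothesis.

\begin{cor}[Hilbert's Theorem 90]
If $\Pic(R^\af)=0$, then $H^1_\ur(G,\af,R)=0$. If in addition $\af$ is tame, then
$\widehat H^1(G,\af,R)=0$. \qed
\end{cor}

\begin{cor}[Crossed Product Theorem]\label{cpt}
If $\Pic(R)=0$, then $B(R/R^\af)\cong H^2_\ur(G,\af,R)$. If in addition $\af$ is
tame, then $B(R/R^\af)\cong\widehat H^2(G,\af,R)$.
\end{cor}

\begin{proof}
Each $\Pic(D_g)$ is a direct factor of $\Pic(R)$, so $P^0=P^1=0$. Apply
Theorems~\ref{main} and~\ref{tame}.
\end{proof}

\begin{exe}\label{torus}
Let $G=\Z/2$ act on $R=\mathbb C[x_1^{\pm1},\dots,x_n^{\pm1}]$ by inverting the
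variables. Then $\Pic(R)=0$ and $\U(R)=\mathbb C^\times\times\Z^n$, with $G$ acting
on $\Z^n$ by $-1$. Hence $H^2(G,\af,R)=0$, and $H^1(G,\af,R)\cong(\Z/2)^{n+1}$ is
represented by the squarefree monomials with a sign. The sheaf $\sH^1$ is supported
at the images of the $2^n$ fixed points $(\pm1,\dots,\pm1)$, with stalks $\Z/2$.
The map $H^1(G,\af,R)\to\Ram^1(\af)\cong(\Z/2)^{2^n}$ is evaluation at these
points, and it is injective. By \eqref{comp} and Corollary~\ref{cpt},
\[
B(R/R^\af)\cong(\Z/2)^{2^n-n-1}.
\]
For $n\ge2$ this group is non-zero, although both of its neighbours in \eqref{old}
vanish. So it is not the fifth term of any exact sequence which keeps those two
neighbours.
\end{exe}

\end{document}
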